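\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\lori}{\mathbin{\rotatebox[origin=c]{-90}{$\geqslant$}}}
\newcommand{\biglori}{\mathop{\rotatebox[origin=c]{-90}{\Large$\geqslant$}}\nolimits}
\newcommand{\inqbq}{\textsf{InqBQ}}
\newcommand{\inqwq}{\textsf{InqWQ}}
\newcommand{\iqml}{\ensuremath{\mathsf{InqQML}^{-}_{\Box}}}
\newcommand{\HH}{\ensuremath{\mathsf{H}}}
\newcommand{\ax}[1]{\textnormal{(\textsf{#1})}}
\newcommand{\cl}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\No}{\mathsf{No}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{Finite Axiomatizability in Inquisitive First-Order Modal Logic}
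\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic \iqml\ adds questions to constant-domain modal logic in order to reason about global supervenience. Ciardelli and Conti recently gave a labelled sequent calculus for it over the class of all frames. We prove that it has a finite, strongly complete Hilbert calculus. A single quantifier axiom, a relativized double negation shift, does the work done so far by labels or by rules that count worlds. This is new already for the modality-free logic \inqwq. We then determine which of the fifteen frame classes of the modal cube have a finitely axiomatizable logic. Exactly six do: \cl{K}, \cl{D}, \cl{K45}, \cl{D45}, \cl{KB5} and \cl{S5}. For the other nine, which include \cl{T} and \cl{S4}, no set of schemata with a bounded number of variables suffices. We also axiomatize the neighbourhood version of the logic, and show that Craig interpolation fails throughout the cube.
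\end{abstract}

\section{Introduction}

Inquisitive logic treats statements and questions in one language. Formulas are evaluated at \emph{information states}, that is, sets of possible worlds, and a state supports a question when it contains enough information to settle it \cite{Cbook}. The propositional system has a short axiomatization: one takes intuitionistic logic, with inquisitive disjunction $\lori$ as the disjunction, and adds the Kreisel--Putnam axiom and double negation elimination for atoms \cite{CR}. Finding a first-order counterpart of this theorem has long been a central problem of the area.

For the full first-order system \inqbq\ there is no such counterpart: Ciardelli and Kontinen \cite{CK} proved that its validities are not recursively enumerable. Dropping the inquisitive existential quantifier gives the better-behaved logic \inqwq. Its formulas are \emph{finitely coherent}: if a state fails to support $\phi$, so does a substate of size at most $n_\phi$, a number computable from $\phi$ \cite{CG}. The known complete systems all build this number in. The natural deduction systems of Ciardelli and Grilletti \cite{CG} and of Conti (see \cite[\S1]{CC}) have a \emph{coherence rule}, which discharges an assumption bounding the number of worlds. The sequent calculus of Litak and Sano \cite{LS} labels formulas with finite sets of worlds.

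Ciardelli \cite{Csup} extended \inqwq\ with a modality $\Box$. In the resulting logic \iqml, the formula
\[\Box(\forall x{?}Px\to\forall x{?}Qx)\]
says that accessible worlds which agree on $P$ agree on $Q$. This is the claim that $Q$ globally supervenes on $P$, which ordinary quantified modal logic cannot express. Ciardelli and Conti \cite{CC} gave the first proof system for \iqml\ by extending the labelled calculus. They remark that extending the natural deduction system seems difficult, because its completeness proof uses a finite model property that the modal logic lacks. They also ask about interpolation and about neighbourhood modalities. Finally, their calculus is for the class of all frames, whereas the necessity in a supervenience thesis is normally taken to satisfy at least reflexivity, and often the conditions of \cl{S4} or \cl{S5}.

In this paper we first show that neither labels nor a coherence rule are needed. The propositional axioms become complete for \inqwq\ once we add the intuitionistic quantifier laws and the one schema
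\[\forall x((\phi\to\psi)\to\psi)\to((\forall x\phi\to\psi)\to\psi)\qquad(x\text{ not free in }\psi).\]
The propositional axioms for $\Box$ and the Barcan formula then give a complete system for \iqml\ (Theorem~\ref{thm:complete}). The method applies equally to neighbourhood models (Theorem~\ref{thm:nbhd}).

Second, we settle finite axiomatizability for the fifteen classes defined by seriality, reflexivity, symmetry, transitivity and Euclideanness (Theorem~\ref{thm:cube}):
\begin{center}
\begin{tabular}{ll}
finitely axiomatizable: & \cl{K}, \cl{D}, \cl{K45}, \cl{D45}, \cl{KB5}, \cl{S5};\\
not finitely axiomatizable: & \cl{T}, \cl{KB}, \cl{DB}, \cl{TB}, \cl{K4}, \cl{D4}, \cl{S4}, \cl{K5}, \cl{D5}.
\end{tabular}
\end{center}
All fifteen logics are recursively enumerable, and without questions all fifteen are axiomatized by the familiar axioms together with the Barcan formula \cite{HC,TO}. With questions, even the logic of reflexive frames needs axioms with arbitrarily many variables. The reason is that questions let a world compare its successors with one another, and frame conditions constrain these comparisons separately at every arity. We also answer the question about interpolation in the negative (Proposition~\ref{prop:interp}).

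The schema above is a known constructive principle, the double negation shift with $\psi$ in place of $\bot$ (see \cite{EO}). It is equivalent to the constant domain axiom plus Casari's schema \cite{Casari}. The closest earlier work is that of Litak and Sano \cite{LS}, who brought Casari's schema into inquisitive logic. They showed that it holds on finite states and fails in \inqbq, and they record a referee's observation that it holds for finitely coherent formulas. What is new here is that it yields completeness. Our proofs also use the normal forms of \cite{CR}, a category argument in the manner of Rasiowa and Sikorski \cite{RS}, and a coding device in the spirit of Cai, F\"urer and Immerman \cite{CFI}.

Section~\ref{sec:back} recalls the logic. Section~\ref{sec:calc} presents the calculus and proves it complete, Section~\ref{sec:cube} treats the modal cube, and Section~\ref{sec:future} lists some open problems.

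\section{Background}\label{sec:back}

The facts in this section can be found in \cite{Csup,CC}.

\paragraph{Syntax.} The signature has countably many predicates of each arity $n\ge0$, and no function symbols or identity. The formulas of \iqml\ are given by
\[\phi::=\bot\mid P(\bar x)\mid\phi\land\phi\mid\phi\lori\phi\mid\phi\to\phi\mid\forall x\phi\mid\Box\phi,\]
and \inqwq\ is the $\Box$-free fragment. We put $\neg\phi:=\phi\to\bot$, $\phi\lor\psi:=\neg(\neg\phi\land\neg\psi)$, ${?}\phi:=\phi\lori\neg\phi$ and $\Diamond\phi:=\neg\Box\neg\phi$. A formula is \emph{basic} if it is an atom $P(\bar x)$ or has the form $\Box\phi$. It is \emph{declarative} if it is built from basic formulas and $\bot$ by $\land,\to,\forall$.

\paragraph{Semantics.} A model $M=\langle W,D,R,I\rangle$ consists of a frame $\langle W,R\rangle$, a non-empty domain $D$, and an extension $P_w=I_w(P)$ for each predicate $P$ and world $w$. We write $R[w]$ for the set of successors of $w$. Support at a state $s\subseteq W$ under an assignment $g$ is defined as follows:
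\begin{itemize}
\item $s\models_g\bot$ iff $s=\emptyset$, and $s\models_gP(\bar x)$ iff $g(\bar x)\in P_w$ for all $w\in s$;
\item $s\models_g\phi\land\psi$ iff $s$ supports both conjuncts, and $s\models_g\phi\lori\psi$ iff it supports at least one disjunct;
\item $s\models_g\phi\to\psi$ iff every $t\subseteq s$ with $t\models_g\phi$ has $t\models_g\psi$;
\item $s\models_g\forall x\phi$ iff $s\models_{g[x\mapsto d]}\phi$ for all $d\in D$;
\item $s\models_g\Box\phi$ iff $R[w]\models_g\phi$ for all $w\in s$.
\end{itemize}
Support is \emph{persistent}, that is, inherited by subsets, and $\emptyset$ supports everything. A formula is \emph{true} at $w$ if $\{w\}$ supports it. Declaratives and negations are \emph{truth-conditional}: a state supports them iff they are true at all its worlds. For truth-conditional $\alpha$, a state supports $\alpha\to\phi$ iff the set of its $\alpha$-worlds supports $\phi$.

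A formula is \emph{valid} in a model if all states support it under all assignments. We write $\Phi\models\psi$ if, in every model and under every assignment, each state supporting $\Phi$ supports $\psi$. The \emph{logic} of a class of frames is the set of formulas valid in all models on those frames.

\paragraph{Coherence.} Let $n_\phi=1$ if $\phi$ is basic or $\bot$, and let $n_{\phi\land\psi}=\max(n_\phi,n_\psi)$, $n_{\phi\lori\psi}=n_\phi+n_\psi$, $n_{\phi\to\psi}=n_\psi$ and $n_{\forall x\phi}=n_\phi$.

\begin{proposition}[Coherence, {\cite[Prop.~6.3]{Csup}}]\label{prop:coh}
A state supports $\phi$ iff all its subsets with at most $n_\phi$ elements do.
\end{proposition}

\noindent Consequently the statement $\{w_1,\dots,w_n\}\models\phi$ has a \emph{standard translation} into two-sorted first-order logic without identity. An implication becomes a conjunction over the subsets of $\{1,\dots,n\}$, and $\Box\phi$ becomes a quantification over $n_\phi$ successors. In particular, the logic of a class of frames defined by a first-order sentence is recursively enumerable.

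\section{Hilbert calculus and completeness proof}\label{sec:calc}

The calculus \HH\ consists of the axioms of intuitionistic predicate logic for $\bot,\land,\lori,\to,\forall$, the rules of modus ponens, generalization and necessitation, and the following schemata.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\ax{DN} & $\neg\neg\beta\to\beta$ & $\beta$ basic\\
\ax{KP} & $(\neg\chi\to\phi\lori\psi)\to(\neg\chi\to\phi)\lori(\neg\chi\to\psi)$\\
\ax{Shift} & $\forall x((\phi\to\psi)\to\psi)\to((\forall x\phi\to\psi)\to\psi)$ & $x$ not free in $\psi$\\
\ax{K} & $\Box(\phi\to\psi)\to(\Box\phi\to\Box\psi)$\\
\ax{Dis} & $\Box(\phi\lori\psi)\to\Box\phi\lor\Box\psi$\\
\ax{BF} & $\forall x\Box\phi\to\Box\forall x\phi$
\end{tabular}
\end{center}
The axioms \ax{K} and \ax{Dis} come from propositional inquisitive modal logic \cite{Cthesis}. The calculus $\HH_0$ for \inqwq\ is obtained by omitting necessitation and the last three schemata.

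\begin{definition}[Derivability]
We write $\Phi\vdash\psi$ if $\phi_1\land\dots\land\phi_n\to\psi$ is a theorem for some $\phi_1,\dots,\phi_n\in\Phi$, where $n\geq0$.
\end{definition}

\subsection{Illustration}

We first relate \ax{Shift} to the constant domain axiom and Casari's schema:
\[\ax{CD}\ \ \forall x(\phi\lori\psi)\to(\forall x\phi)\lori\psi,\qquad\quad
\ax{Cas}\ \ \forall x((\phi\to\forall x\phi)\to\forall x\phi)\to\forall x\phi,\]
where $x$ is not free in $\psi$.

\begin{proposition}\label{prop:cas}
Over intuitionistic logic, \ax{Shift} is equivalent to \ax{CD} together with \ax{Cas}.
\end{proposition}
\begin{proof}
Taking $\psi=\forall x\phi$ in \ax{Shift} gives \ax{Cas}. For \ax{CD}, assume $\forall x(\phi\lori\psi)$ and put $\chi=(\forall x\phi)\lori\psi$. Reasoning by cases gives $\forall x((\phi\to\chi)\to\chi)$. Since $\forall x\phi\to\chi$ is a theorem, \ax{Shift} gives $\chi$.

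Conversely, assume $\forall x((\phi\to\psi)\to\psi)$ and $\forall x\phi\to\psi$, and put $\theta=\phi\lori\psi$. By \ax{CD} and the second assumption, $\forall x\theta$ is equivalent to $\psi$. So the first assumption is equivalent to the antecedent of \ax{Cas} for $\theta$. We obtain $\forall x\theta$, and hence $\psi$.
\end{proof}

Ciardelli and Grilletti asked whether their coherence rule can be dispensed with (see \cite[\S10]{CG} and \cite[\S7]{LS}). The following example shows that something must take its place: the usual quantifier principles of inquisitive logic do not suffice.

\begin{proposition}
If \ax{Shift} is replaced in $\HH_0$ by \ax{CD} and Kuroda's schema $\forall x\neg\neg\phi\to\neg\neg\forall x\phi$, the calculus is incomplete for \inqwq.
\end{proposition}
\begin{proof}
Every state with at most two worlds supports $\theta=\forall x\forall y({?}Px\lori{?}Py\lori{?}(Px\leftrightarrow Py))$. By coherence, $(\theta\to\forall x{?}Px)\to\forall x{?}Px$ is valid.

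Let $W$ be the set of infinite, coinfinite subsets of $\N$. Put $P_w=w$ and let the other predicates be empty. Consider the intuitionistic Kripke model with constant domain $\N$ whose points are the singletons and the non-empty Boolean combinations of the sets $\{w\in W\mid d\in w\}$, ordered by $\supseteq$. A point forces an atom if the atom is true at all its members.

This model validates \ax{CD}. Since all singletons are points, it validates \ax{DN} and Kuroda's schema, and a point forces $\neg\chi$ iff $\chi$ is false at all its members. Two worlds that agree on a finite set of numbers are isomorphic over that set. Hence the $\neg\chi$-worlds of a point form a point or the empty set, which gives \ax{KP}. A point that is not a singleton constrains only finitely many numbers, so it does not force $\theta$. Thus $W$ forces $\theta\to\forall x{?}Px$, but it does not force $\forall x{?}Px$.
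\end{proof}

\subsection{Soundness}

\begin{proposition}[Soundness]\label{prop:sound}
The axioms of \HH\ are valid in every model, and its rules preserve validity in each model.
\end{proposition}
\begin{proof}
The non-empty states of a model form an intuitionistic Kripke model. The axioms \ax{DN} and \ax{KP} hold by truth-conditionality, and the modal axioms and necessitation follow from the clause for $\Box$.

For \ax{Shift}, suppose that $s$ supports $\forall x((\phi\to\psi)\to\psi)$ and $\forall x\phi\to\psi$, but not $\psi$. By coherence there is a minimal $t\subseteq s$ that does not support $\psi$. Then $t$ does not support $\forall x\phi$, so it does not support $\phi$ for some value of $x$. All proper subsets of $t$ support $\psi$. So $t$ supports $\phi\to\psi$ for this value, and therefore supports $\psi$, a contradiction.
\end{proof}

\subsection{Finite states}

The lemmas of Sections~\ref{sec:finite-lemmas} and~\ref{sec:completeness} apply to \HH\ and to any extension of it by axiom schemata.\label{sec:finite-lemmas} We begin with a form of coherence that can be proved inside the calculus.

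\begin{lemma}\label{lem:pigeon}
Let $n\ge n_\phi$, and let $\alpha_0,\dots,\alpha_n$ be any formulas. Then
\[\{\neg(\alpha_i\land\alpha_j)\mid i<j\le n\}\cup\{\neg\alpha_i\to\phi\mid i\le n\}\vdash\phi.\]
\end{lemma}
\begin{proof}
We use induction on $\phi$. If $\phi$ is basic or $\bot$, the assumption $\neg\phi$ yields $\neg\neg\alpha_0$ and $\neg\neg\alpha_1$, which contradict $\neg(\alpha_0\land\alpha_1)$. So $\neg\neg\phi$ follows, and hence $\phi$. For a conjunction, treat each conjunct. For $\psi\to\chi$, assume $\psi$ and apply the induction hypothesis to $\chi$. For $\forall x\psi$, instantiate with a fresh variable and generalize.

Let $\phi=\psi\lori\chi$. By \ax{KP} we may argue by cases, assuming for each $i$ either $\neg\alpha_i\to\psi$ or $\neg\alpha_i\to\chi$. There are more than $n_\psi+n_\chi$ indices. So in each case we have the first formula for more than $n_\psi$ indices or the second for more than $n_\chi$ indices, and the induction hypothesis applies.
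\end{proof}

\paragraph{Theories and valuations.} Add to the language a countably infinite set $D$ of \emph{parameters}. These are new variables that are never bound, and they may occur in sentences. A \emph{theory} is a set of sentences that contains the provable ones and is closed under modus ponens. A theory $T$ is \emph{prime} if $\phi\lori\psi\in T$ implies $\phi\in T$ or $\psi\in T$. It is \emph{inductive} if it contains $\forall x\phi$ whenever it contains $\phi(d)$ for all $d\in D$. For a sentence $\gamma$, the set $T+\gamma=\{\phi\mid\gamma\to\phi\in T\}$ is a theory, and it is inductive if $T$ is.

A \emph{valuation} is a set of basic sentences. For a set $s$ of valuations, let $s\Vdash\beta$ mean, for basic $\beta$, that $\beta$ belongs to all members of $s$. Extend $\Vdash$ to all sentences by the support clauses for $\bot,\land,\lori,\to,\forall$, with quantifiers ranging over $D$. Thus $\Vdash$ is support with modal sentences read as atoms. Persistency, truth-conditionality and coherence hold for it by the same inductions as for $\models$.

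\begin{lemma}[Saturation lemma]\label{lem:sat}
Let $T$ be an inductive theory with $\chi\notin T$. There is a prime inductive theory $T^+\supseteq T$ such that $\chi\notin T^+$ and, for every sentence $\theta$, either $\theta\in T^+$ or $\theta\to\chi\in T^+$.
\end{lemma}
\begin{proof}
Enumerate the sentences as $\theta_0,\theta_1,\dots$. We build inductive theories $T=T_0\subseteq T_1\subseteq\dots$ that omit $\chi$. If $\chi\notin T_i+\theta_i$, put $T_{i+1}=T_i+\theta_i$. Otherwise $\theta_i\to\chi\in T_i$, and we put $T_{i+1}=T_i$ unless $\theta_i$ has the form $\forall x\eta$.

In that case there is a $d$ with $\chi\notin T_i+(\eta(d)\to\chi)$. If there were not, inductivity would give $\forall x((\eta\to\chi)\to\chi)\in T_i$, and \ax{Shift} would give $\chi\in T_i$. We put $T_{i+1}=T_i+(\eta(d)\to\chi)$.

Let $T^+=\bigcup_iT_i$. If $\phi,\psi\notin T^+$, then $\phi\lori\psi\to\chi\in T^+$, so $\phi\lori\psi\notin T^+$. If $\forall x\eta\notin T^+$, then $\eta(d)\to\chi\in T^+$ for some $d$, so $\eta(d)\notin T^+$.
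\end{proof}

\begin{lemma}[Finite state lemma]\label{lem:finite}
If $T$ is an inductive theory and $\chi\notin T$, there is a finite set $t$ of valuations with $t\Vdash T$ and $t\nVdash\chi$.
\end{lemma}
\begin{proof}
Take $T^+$ from Lemma~\ref{lem:sat}, and write $\equiv$ for equivalence in $T^+$. Modulo $\equiv$, the negations form a non-trivial Boolean algebra $B$ under $\land,\lor,\neg$. By \ax{DN}, it contains the basic sentences. If $\alpha$ is non-zero in $B$, then $\neg\alpha\notin T^+$, so $\neg\alpha\to\chi\in T^+$. By Lemma~\ref{lem:pigeon}, $B$ has no $n_\chi+1$ pairwise disjoint non-zero elements. Hence $B$ is finite.

Let $\delta_1,\dots,\delta_m$ be the atoms of $B$, and let $v_j$ be the set of basic $\beta$ with $\delta_j\to\beta\in T^+$. For $J\subseteq[m]=\{1,\dots,m\}$, let $\delta_J$ be the join in $B$ of the $\delta_j$ with $j\in J$, and let $v_J=\{v_j\mid j\in J\}$. For a non-empty downward closed family $\mathcal F\subseteq\mathcal P([m])$ put
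\[h(\mathcal F)=\biglori_{J\in\mathcal F}\delta_J.\]
Up to $\equiv$, the map $h$ turns $\cap$ into $\land$, turns $\cup$ into $\lori$, and sends $\mathcal P(J)$ to $\delta_J$. Put $|\phi|=\{J\mid v_J\Vdash\phi\}$. We show by induction that $\phi\equiv h(|\phi|)$.

A basic $\beta$ is equivalent to $\delta_J$ for $J=\{j\mid\beta\in v_j\}$, and $|\beta|=\mathcal P(J)$. The cases of $\bot,\land,\lori$ are immediate. For implication, \ax{KP} gives
\[h(\mathcal F)\to h(\mathcal G)\;\equiv\;\bigwedge_{J\in\mathcal F}\biglori_{K\in\mathcal G}(\delta_J\to\delta_K)\;\equiv\;h\Big(\bigcap_{J\in\mathcal F}\bigcup_{K\in\mathcal G}\mathcal P\big(([m]\setminus J)\cup K\big)\Big).\]
The last family consists of the sets $L$ such that every subset of $L$ in $\mathcal F$ is in $\mathcal G$, as required.

For $\forall x\eta$, put $\varepsilon=h(|\forall x\eta|)$. The family $|\forall x\eta|$ is the intersection of the families $|\eta(d)|$, and only finitely many of these are distinct. So $\varepsilon$ is equivalent to a finite conjunction of instances of $\eta$, and $\forall x\eta\to\varepsilon\in T^+$. Also $\varepsilon\to\eta(d)\in T^+$ for every $d$, so $\varepsilon\to\forall x\eta\in T^+$ by inductivity.

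Finally, $\delta_J\in T^+$ iff $J=[m]$. Since $T^+$ is prime, $\phi\in T^+$ iff $[m]\in|\phi|$. So $t=v_{[m]}$ is as required.
\end{proof}

\subsection{Completeness}\label{sec:completeness}

Lemma~\ref{lem:finite} already gives completeness for \inqwq. For the modality we need more. The successors of a world must form a single state that refutes all the required formulas at once, over the same domain $D$. The union of the finite states from Lemma~\ref{lem:finite} need not support $T$, since formulas can compare worlds from different states. We therefore choose the worlds together, generically.

\begin{lemma}[Realization lemma]\label{lem:real}
For every prime inductive theory $T$ there is a countable set $S(T)$ of valuations such that, for all sentences $\phi$, we have $S(T)\Vdash\phi$ iff $\phi\in T$.
\end{lemma}
\begin{proof}
If $\bot\in T$, take the empty set. Assume $\bot\notin T$. A \emph{labelled sentence} is a pair $J:\phi$ with $J\subseteq\N$ finite and non-empty. The \emph{diagram} of a sequence $(v_i)_{i\in\N}$ of valuations is the set of all $J:\phi$ with $v_J\Vdash\phi$, where $v_J=\{v_j\mid j\in J\}$.

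A set of labelled sentences is a diagram iff it obeys the support clauses. In the Cantor space of all such sets, each instance of a clause for a basic sentence or a connective defines a clopen set. Each instance of the clause for $\forall$ defines a $G_\delta$ set. So the diagrams containing $J:\phi$ for all $J$ and all $\phi\in T$ form a $G_\delta$ set $X$, to which the Baire category theorem applies. By Lemma~\ref{lem:finite} with $\chi=\bot$, the set $X$ is non-empty.

For $\chi\notin T$, let $U_\chi$ be the open set of those members of $X$ that omit $J:\chi$ for some $J$. It suffices to show that each $U_\chi$ is dense in $X$. Indeed, some sequence then has its diagram in every $U_\chi$. The range of this sequence supports $T$ by coherence, and supports no $\chi\notin T$ by persistency.

So let the diagram of $(v_i)$ belong to $X$. A basic neighbourhood of it is given by a finite set $E^+$ of labelled sentences in the diagram and a finite set $E^-$ of labelled sentences outside it. Let all their labels be included in $\{0,\dots,n\}$. Choose finitely many basic sentences that separate the distinct valuations among $v_0,\dots,v_n$. Let $\alpha_i$ be the conjunction of the chosen sentences that are in $v_i$ and the negations of the others. Then $\alpha_i=\alpha_j$ if $v_i=v_j$, and otherwise no valuation satisfies both. Put $\alpha_J=\bigvee_{j\in J}\alpha_j$ and
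\[\zeta=\neg\alpha_0\lori\dots\lori\neg\alpha_n,\qquad
\gamma=\bigwedge_{J:\theta\in E^+}(\alpha_J\to\theta)\ \land\bigwedge_{J:\theta\in E^-}((\alpha_J\to\theta)\to\zeta).\]
The state $\{v_0,\dots,v_n\}$ does not support $\zeta$, but all its proper subsets do, and its $\alpha_J$-part is $v_J$. Hence it supports $\gamma$. It also supports $T$, so $\gamma\to\zeta\notin T$.

By primeness, $(\gamma\to\zeta)\lori\chi\notin T$. Lemma~\ref{lem:finite} gives a finite $t\Vdash T$ that supports neither $\gamma\to\zeta$ nor $\chi$. Some subset of $t$ supports $\gamma$ and contains, for each $i\le n$, a valuation $u_i$ satisfying $\alpha_i$. Choose these so that $u_i=u_j$ whenever $\alpha_i=\alpha_j$. Then $\{u_0,\dots,u_n\}$ supports $\gamma$ but not $\zeta$, and its $\alpha_J$-part is $u_J$. So $u_J\Vdash\theta$ for $J:\theta\in E^+$, and $u_J\nVdash\theta$ for $J:\theta\in E^-$. Extend $u_0,\dots,u_n$ to an infinite sequence with range $t$. Its diagram lies in $U_\chi$ and in the given neighbourhood.
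\end{proof}

\paragraph{Canonical model construction.} Fix one set $S(T)$ for each prime inductive theory $T$. Let $W^c$ be the set of valuations $v$ such that $\{v\}$ supports all provable sentences. For $v\in W^c$, put $T_v=\{\phi\mid\Box\phi\in v\}$. This is a theory by necessitation and \ax{K}. It is prime by \ax{Dis} and inductive by \ax{BF}. The canonical model $M^c$ has universe $W^c$ and domain $D$, with
\[R[v]=S(T_v),\qquad P_v=\{\bar d\mid P(\bar d)\in v\}.\]
Persistency ensures that $S(T_v)\subseteq W^c$. Each parameter denotes itself.

\begin{lemma}[Support lemma]\label{lem:support}
For $s\subseteq W^c$ and every sentence $\phi$, we have $M^c,s\models\phi$ iff $s\Vdash\phi$.
\end{lemma}
\begin{proof}
We use induction on $\phi$, where only the case of $\Box\psi$ needs an argument. By the induction hypothesis and Lemma~\ref{lem:real}, $R[v]\models\psi$ iff $\psi\in T_v$, that is, iff $\Box\psi\in v$.
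\end{proof}

\begin{theorem}[Strong completeness]\label{thm:complete}
For \iqml\ and the calculus \HH, we have $\Phi\models\psi$ iff $\Phi\vdash\psi$. The same holds for \inqwq\ and $\HH_0$.
\end{theorem}
\begin{proof}
Soundness is Proposition~\ref{prop:sound}. Suppose $\Phi\nvdash\psi$. Replace the free variables by distinct parameters, leaving infinitely many parameters unused. The sentences derivable from $\Phi$ form a theory, which is inductive by generalization on an unused parameter. Lemma~\ref{lem:finite} gives a finite $t\subseteq W^c$ with $t\Vdash\Phi$ and $t\nVdash\psi$, and Lemma~\ref{lem:support} finishes the proof. For \inqwq, the set $t$ is itself a countermodel.
\end{proof}

\subsection{Extending the language}

\paragraph{Identity.} In \cite{CC}, identity is a predicate interpreted at each world by a congruence. Add $x=x$ and the replacement axioms for atomic formulas to \HH. Every canonical world satisfies them, so Theorem~\ref{thm:complete} extends to this language.

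\paragraph{Existential questions.} A formula of \inqbq\ is \emph{rex} if the inquisitive existential quantifier occurs in it only within antecedents \cite{CG}. Add the intuitionistic laws for this quantifier to $\HH_0$, and require $\psi$ to be rex in \ax{Shift}. The resulting calculus is sound, and it is strongly complete for arbitrary premises and rex conclusions. Indeed, the proofs of Proposition~\ref{prop:sound} and Lemmas~\ref{lem:pigeon} and~\ref{lem:sat} go through for rex conclusions. Lemma~\ref{lem:finite} needs one more case. For an existential sentence with matrix $\eta$, the sentence $\varepsilon$ is equivalent to a finite inquisitive disjunction of instances of $\eta$, and $\forall x(\eta\to\varepsilon)\in T^+$ by inductivity.

\paragraph{Neighbourhood modalities.} In a neighbourhood model, each world $w$ has a set $\mathcal N(w)$ of non-empty states. The formula $\phi\Rrightarrow\psi$ is truth-conditional, and it is true at $w$ iff every member of $\mathcal N(w)$ that supports $\phi$ supports $\psi$ \cite{Cnb}. We take $\Rrightarrow$ in place of $\Box$ and count its formulas as basic. Let $\HH_\Rrightarrow$ extend $\HH_0$ with the rule from $\phi\to\psi$ to $\phi\Rrightarrow\psi$ and with the axioms
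\[\begin{array}{ll}
(\phi\Rrightarrow\psi)\land(\psi\Rrightarrow\chi)\to(\phi\Rrightarrow\chi),&
(\phi\Rrightarrow\psi)\land(\phi\Rrightarrow\chi)\to(\phi\Rrightarrow\psi\land\chi),\\[2pt]
(\phi\Rrightarrow\chi)\land(\psi\Rrightarrow\chi)\to(\phi\lori\psi\Rrightarrow\chi),&
\forall x(\phi\Rrightarrow\psi)\to(\phi\Rrightarrow\forall x\psi),
\end{array}\]
where $x$ is not free in $\phi$. The rule and the first three axioms are those of the propositional system in \cite{Cnb}.

\begin{theorem}\label{thm:nbhd}
$\HH_\Rrightarrow$ is sound and strongly complete for constant-domain neighbourhood models.
\end{theorem}
\begin{proof}
Soundness is checked as before. Lemmas~\ref{lem:pigeon}--\ref{lem:real} use no modal axioms, so they remain available. For $v\in W^c$, write $\phi\le\psi$ if $(\phi\Rrightarrow\psi)\in v$. This is a preorder that extends provable implication and has $\land$ as meet and $\lori$ as join. Let $\mathcal N(v)$ consist of the sets $S(T)$ for consistent prime inductive theories $T$ that are upward closed under $\le$. For the support lemma, we must show that if $\phi_0\not\le\psi_0$, then some such $T$ contains $\phi_0$ and omits $\psi_0$.

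Enumerate the sentences as $\theta_i$, and define pairs $\phi_i\not\le\psi_i$ as follows. If $\phi_i\land\theta_i\not\le\psi_i$, put $\phi_{i+1}=\phi_i\land\theta_i$ and $\psi_{i+1}=\psi_i$. Otherwise $\phi_i\not\le\psi_i\lori\theta_i$ by distributivity, and we put $\phi_{i+1}=\phi_i$. If $\theta_i$ is not universal, put $\psi_{i+1}=\psi_i\lori\theta_i$. If $\theta_i=\forall x\eta$, the last axiom and \ax{CD} give a $d$ with $\phi_i\not\le\psi_i\lori\eta(d)$, and we put $\psi_{i+1}=\psi_i\lori\eta(d)$.

Every sentence lies above some $\phi_i$ or below some $\psi_i$, and none does both. The sentences of the first kind form the required theory.
\end{proof}

\section{The modal cube}\label{sec:cube}

Combinations of seriality (\cl{D}), reflexivity (\cl{T}), symmetry (\cl{B}), transitivity (\cl{4}) and Euclideanness (\cl{5}) define fifteen classes of frames, which we denote by their usual names. Recall that a frame is Euclidean if $v\in R[w]$ implies $R[w]\subseteq R[v]$.

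\subsection{Six finite axiomatizations}

Consider the following schemata, in which $\phi$ may be any formula:
\[\ax{D}\ \neg\Box\bot,\qquad\ax{B}\ \neg\phi\to\Box\neg\Box\phi,\qquad
\ax{4}\ \Box\phi\to\Box\Box\phi,\qquad\ax{5}\ \neg\Box\phi\to\Box\neg\Box\phi.\]
By persistency, each is valid on the frames with the corresponding property.

\begin{proposition}\label{prop:six}
Adding the following schemata to \HH\ gives strongly complete calculi.
\begin{center}
\begin{tabular}{l|cccccc}
class & \cl{K} & \cl{D} & \cl{K45} & \cl{D45} & \cl{KB5} & \cl{S5}\\\hline
schemata & none & \cl{D} & \cl{4}, \cl{5} & \cl{D}, \cl{4}, \cl{5} & \cl{B}, \cl{4}, \cl{5} & \cl{D}, \cl{B}, \cl{4}, \cl{5}
\end{tabular}
\end{center}
\end{proposition}
\begin{proof}
Suppose $\Phi\nvdash\psi$. As in Theorem~\ref{thm:complete}, a state $\{w_1,\dots,w_n\}$ of the canonical model supports $\Phi$ but not $\psi$. With \ax{D}, every $T_v$ is consistent, so $R$ is serial. With \ax{4} and \ax{5}, $u\in R[v]$ implies $T_u=T_v$, and hence $R[u]=R[v]$. So $R$ is transitive and Euclidean. This settles the first four classes.

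In the last two cases, we must move each $w_i$ with $R[w_i]\ne\emptyset$ inside a cluster, while preserving the relations among $w_1,\dots,w_n$. For such $w_i$, the set $R[w_i]$ is a countable generated submodel with the universal relation. Moreover:
\begin{equation}\label{eq:copy}
\text{every declarative sentence $\alpha$ true at $w_i$ is true at some world of $R[w_i]$.}
\end{equation}
Otherwise $\Box\neg\alpha$ is true at $w_i$. Then $\Box\Box\neg\alpha$ is true there by \ax{4}, and $\Box\neg\Box\neg\alpha$ by \ax{B}, so $R[w_i]$ is empty.

Let $\Lambda$ be the first-order signature, without identity, that has the parameters as constants and a predicate $[\beta]$ for each parameter-free basic formula $\beta(\bar x)$. A world $w$ of any model determines a $\Lambda$-structure $w^\sharp$, in which $[\beta]$ holds of the tuples that make $\beta$ true at $w$. The $\Lambda$-sentences correspond to declarative sentences. Support of a sentence at $\{w_1,\dots,w_n\}$ is a first-order property of the joint structure $(w_1^\sharp,\dots,w_n^\sharp)$. The signature of this structure consists of copies $\Lambda_1,\dots,\Lambda_n$ that share only the constants.

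Expand $\Lambda$ by a constant $o$ and, for each $j$-ary predicate $P$ of the modal language, a $(j+1)$-ary predicate $P^*$. The predicates $P^*$ describe a model with the universal relation, whose worlds are the individuals. By the standard translation, there is a theory $U$ saying that each $[\beta]$ holds of exactly the tuples that make $\beta$ true at $o$ in this model. For $u\in R[w_i]$, the structure $u^\sharp$ expands to a model of $U$: map $D$ onto $R[w_i]$, and note that duplicating worlds does not affect support. By \eqref{eq:copy} and compactness, $\mathrm{Th}(w_i^\sharp)\cup U$ is consistent.

Robinson's theorem \cite{ChK} says that two consistent theories have a consistent union if both include a theory that is complete in their common signature. Like Craig's theorem, it also holds without identity. Apply it once for each $i$ with $R[w_i]\neq\emptyset$, using a copy of $U$ over $\Lambda_i$ with fresh auxiliary symbols. We obtain a structure $(\mathfrak A_1,\dots,\mathfrak A_n)$ elementarily equivalent to $(w_1^\sharp,\dots,w_n^\sharp)$. For each of these $i$, we have $\mathfrak A_i=u_i^\sharp$ for a world $u_i$ of a model with the universal relation. For the other $i$, all predicates $[\Box\phi]$ are total in $\mathfrak A_i$, so $\mathfrak A_i=u_i^\sharp$ for a single world $u_i$ without successors.

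These models have the same domain. Their disjoint union is symmetric and Euclidean, and in the presence of \ax{D} it is reflexive. In it, $\{u_1,\dots,u_n\}$ supports $\Phi$ but not $\psi$.
\end{proof}

\subsection{Schemata and rewiring}

We use the standard notion of a schema in predicate logic \cite{GSS}.

\begin{definition}[Axiomatizability]
A \emph{$k$-schema} is a sentence $\theta$ in which at most $k$ distinct variables occur. An \emph{instance} $\theta^\sigma$ results from substituting a formula $\sigma F(\bar x,\bar z)$ for each predicate $F(\bar x)$, avoiding capture. The \emph{side variables} $\bar z$ do not occur in $\theta$, and their number is unrestricted. A schema is \emph{valid} on a class of frames if all its instances are. A set of schemata \emph{axiomatizes} a logic if the logic is the set of theorems of \HH\ extended by all their instances.
\end{definition}

\noindent Metavariables restricted to statements are covered, since they can be written as $\neg\neg F$. Every finite set of schemata consists of $k$-schemata for some $k$.

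We say that a model \emph{$k$-mimics} a class of frames if it validates all instances of all $k$-schemata valid on the class. Our aim is to find such models that still refute a valid formula. Given a model and $A\subseteq D$, write $s\equiv_{A,k}t$ if the states $s$ and $t$ agree on the support of every formula, under every assignment that gives its free variables at most $k$ values outside $A$.

\begin{lemma}[Rewiring lemma]\label{lem:rewire}
Let $M=\langle W,D,R,I\rangle$ have $W$ countable and $D$ infinite. Let $A\subseteq D$, and let $R'$ be a relation on $W$ such that $R[w]\equiv_{A,k}R'[w]$ in $M$ for all $w$. If the $k$-schema $\theta$ is valid on $\langle W,R'\rangle$, then $M,s\models_g\theta^\sigma$ for all $s$ and $\sigma$, and for all $g$ mapping the side variables into $A$.
\end{lemma}
\begin{proof}
Fix $\sigma$ and $g$, and choose distinct individuals $d_w$ for $w\in W$. We define a model $M'=\langle W,D,R',I'\rangle$ for new predicates. A unary predicate $J$ has extension $\{d_w\}$ at $w$. For each predicate $F$ of $\theta$, let $j=n_{\sigma F}$. Let $F'$ hold, at every world, of exactly the tuples $(d_{w_1},\dots,d_{w_j},\bar e)$ such that $M,\{w_1,\dots,w_j\}\not\models\sigma F(\bar e,g(\bar z))$. Define a substitution $\tau$ by
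\[\tau F(\bar x)=\forall y_1\dots\forall y_j\,(F'(\bar y,\bar x)\to\neg Jy_1\lori\dots\lori\neg Jy_j).\]
A state supports $\tau F(\bar e)$ in $M'$ iff it includes none of these sets $\{w_1,\dots,w_j\}$. By coherence, this holds iff it supports $\sigma F(\bar e,g(\bar z))$ in $M$.

We claim that $M',s\models_h\eta^\tau$ iff $M,s\models_h\eta^\sigma$, for all subformulas $\eta$ of $\theta$, all $s$, and all $h$ that agree with $g$ on $\bar z$. We have just proved this for atoms, and the non-modal steps are immediate. For $\Box\eta$ we have
\[M',R'[w]\models_h\eta^\tau\iff M,R'[w]\models_h\eta^\sigma\iff M,R[w]\models_h\eta^\sigma.\]
The first step is the induction hypothesis. The second holds because $\eta^\sigma$ has at most $k$ free variables besides $\bar z$. Since $\theta^\tau$ is valid in $M'$, the lemma follows.
\end{proof}

The formulas to be refuted will compare pairs of worlds. Fix a $0$-ary predicate $p$. A \emph{pair condition} is a first-order sentence without identity over two copies $P_u,P_v$ of the predicates. It is evaluated at a pair $(u,v)$ of worlds in the obvious way.

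\begin{lemma}\label{lem:pair}
For each pair condition $\theta$ there is a sentence $\No(\theta)$ of \inqwq\ that is supported by $s$ iff no $p$-world $u\in s$ and $\neg p$-world $v\in s$ satisfy $\theta$.
\end{lemma}
\begin{proof}
Write $\theta$ with $\neg,\land,\forall$. Form $\theta^*$ by replacing $P_u(\bar x)$ with $p\to P(\bar x)$, $P_v(\bar x)$ with $\neg p\to P(\bar x)$, and each negation $\neg\eta$ of $\theta$ with $\eta^*\to{?}p$. Let $u$ be a $p$-world and $v$ a $\neg p$-world. The state $\{u,v\}$ does not support ${?}p$, but its proper subsets do. By induction, it supports $\theta^*$ iff $(u,v)$ satisfies $\theta$. By persistency, $\No(\theta)=\theta^*\to{?}p$ is as required.
\end{proof}

\subsection{Reflexive, transitive and symmetric frames}

Fix $k$ and put $m=k+1$. We encode a sequence of integers by an $m$-ary relation, in such a way that $k$ individuals cannot detect a translation of the sequence.

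Let $V_j$ be the set of sequences $z\colon\N\to\Z$ that are eventually equal to $j$, and let $V=\bigcup_{j\in\Z}V_j$. This is a countable group, which we order pointwise. Let $D=\N\times\{1,\dots,m\}\times\Z$, and call the first coordinate the \emph{level}. For $z\in V$ put
\[Q_z=\{((\ell,1,r_1),\dots,(\ell,m,r_m))\mid \ell\in\N,\ r_1+\dots+r_m\le z(\ell)\}.\]
Then $Q_z\subseteq Q_{z'}$ iff $z\le z'$.

A \emph{translation model} is given by a finite set of \emph{types} and a set $Z_{ij}\subseteq V$ for each pair of types. Its domain is $D$, its worlds are the pairs $(i,z)$ with $i$ a type and $z\in V$, and
\[(i,z)\,R\,(j,z')\iff z'-z\in Z_{ij}.\]
The predicate $Q$ has extension $Q_z$ at $(i,z)$. The $0$-ary predicates depend only on the type, and all other predicates are empty. For $e\in V$ we write $(i,z)+e=(i,z+e)$.

\begin{lemma}\label{lem:translate}
In a translation model, if all members of $A$ have level below $n$ and $e\in V$ vanishes below $n$, then $s\equiv_{A,k}s+e$ for every state $s$.
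\end{lemma}
\begin{proof}
Given at most $k$ individuals, choose an $i\in\{1,\dots,m\}$ that is not the middle coordinate of any of them. Let $\pi$ send $(\ell,i,r)$ to $(\ell,i,r+e(\ell))$ and fix the individuals with other middle coordinates. Then $\pi$ fixes $A$ and the given individuals pointwise, and $\pi Q_z=Q_{z+e}$. Together with $w\mapsto w+e$, it is an automorphism of the model.
\end{proof}

\noindent By Lemmas~\ref{lem:rewire} and~\ref{lem:translate}, a translation model $k$-mimics a class if, for every $n$, we can reach a frame in the class by translating each $R[w]$ by a sequence that vanishes below $n$. The sequence may depend on $w$.

\begin{proposition}\label{prop:s4}
There are a model that $k$-mimics \cl{S4} and a sentence that is true at one of its worlds, but false at every world of every reflexive model and of every transitive model.
\end{proposition}
\begin{proof}
Take types $1$ and $2$, with $p$ true exactly at type $1$, and put
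\[Z_{11}=\{z\in V_1\mid z\ge0\},\qquad Z_{12}=\{z\in V_0\mid z\ge0\},\qquad Z_{22}=\{0\},\qquad Z_{21}=\emptyset.\]
Given $n$ and $z\in V_j$, let $\hat z(\ell)=z(\ell)$ for $\ell<n$ and $\hat z(\ell)=\min(z(\ell),j-1)$ for $\ell\ge n$. Put $R'[(1,z)]=R[(1,\hat z)]$, which is the translate of $R[(1,z)]$ by $\hat z-z$. Leave the successors of worlds of type $2$ unchanged.

Since $z-\hat z\in Z_{11}$, the relation $R'$ is reflexive. For transitivity, let $(1,y)\in R'[(1,z)]$. Then $y\in V_j$ and $y\ge\hat z$. So $\hat y\ge\hat z$ and $\hat y-\hat z\in V_0$, which gives $R'[(1,y)]\subseteq R'[(1,z)]$. Worlds of type $2$ see only themselves. Thus $R'$ is a preorder, and the model $k$-mimics \cl{S4}.

Now let
\[\alpha=p\land\Diamond\neg p\land\forall\bar x(Q\bar x\to\Box Q\bar x),\qquad\chi=\alpha\land\Diamond\alpha\land\Box\,\No(Q_u\subseteq Q_v).\]
Both sentences are true at all worlds of type $1$, because no member of $Z_{11}$ is below a member of $Z_{12}$.

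In any model, a world $u$ where $\alpha$ is true is a $p$-world with a $\neg p$-successor $v$ such that $Q_u\subseteq Q_v$. Suppose that $\chi$ is true at $w$. If the frame is reflexive, take $u=w$. If it is transitive, take for $u$ a successor of $w$ where $\alpha$ is true. In both cases $u,v\in R[w]$, which contradicts the last conjunct of $\chi$.
\end{proof}

\begin{proposition}\label{prop:tb}
There are a model that $k$-mimics \cl{TB} and a sentence that is true at one of its worlds, but false at every world of every symmetric model.
\end{proposition}
\begin{proof}
Take types $1,2,3$, with $p$ true exactly at type $1$ and $q$ exactly at type $3$. Given $n$, choose $e\in V_1$ vanishing below $n$. Obtain $R'$ by translating the successor sets of worlds of type $2$ by $-e$, and those of type $3$ by $e$. We define $R$ by the left matrix below, so that $R'$ is given by the right one:
\[(Z_{ij})=\begin{pmatrix}\{0\}&V_0&\emptyset\\V_1&V_1&\{0\}\\\emptyset&\{0\}&V_{-1}\end{pmatrix},\qquad
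(Z'_{ij})=\begin{pmatrix}\{0\}&V_0&\emptyset\\V_0&V_0&\{-e\}\\\emptyset&\{e\}&V_0\end{pmatrix}.\]
Since $0\in Z'_{ii}$ and $Z'_{ji}=-Z'_{ij}$, the relation $R'$ is reflexive and symmetric. So the model $k$-mimics \cl{TB}.

For a declarative sentence $\gamma$, let
\[\mu(\gamma)=\Diamond\gamma\land\forall\bar x\big((Q\bar x\to\Box(\gamma\to Q\bar x))\land(\neg Q\bar x\to\Box(\gamma\to\neg Q\bar x))\big).\]
This says that there are $\gamma$-successors, and that all of them agree with the current world on $Q$. Put
\begin{align*}
\alpha&=\mu(q\land\neg p)\land\Box\,\No(q_v\land Q_u=Q_v),\\
\chi&=p\land\mu(p)\land\neg\Box\,\No(Q_u=Q_v)\land\Box(\neg p\to\alpha).
\end{align*}
In our model, $\alpha$ is true at the worlds of type $2$, since $Z_{23}=\{0\}$ and $0\notin Z_{21}$. Hence $\chi$ is true at the worlds of type $1$, since $Z_{11}=\{0\}$ and $0\in Z_{12}$.

Suppose that $\chi$ is true at $w$ in a symmetric model. By the second and third conjuncts, $w$ has a $\neg p$-successor $w'$ with $Q_{w'}=Q_w$. Then $\alpha$ is true at $w'$, so $w'$ has a $(q\land\neg p)$-successor $v$ with $Q_v=Q_w$. By symmetry, the $p$-world $w$ also belongs to $R[w']$. The pair $(w,v)$ contradicts the second conjunct of $\alpha$.
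\end{proof}

\subsection{Euclidean frames}

The Euclidean case needs a different model. Its root will have a successor for every $m$-tuple of individuals. One of these successors has no place in the cluster that they all see, but $k$ variables cannot single out its tuple.

\begin{proposition}\label{prop:d5}
There are a model that $k$-mimics \cl{D5} and a sentence that is true at one of its worlds, but false at every world of every Euclidean model.
\end{proposition}
\begin{proof}
\emph{The model.} Let $m=k+1$, let $X$ be countably infinite, let $Y=\N\times X^m$, and let $D$ be the disjoint union of $X$ and $Y$. Worlds will be structures on $D$, so permutations of $D$ act on them. Predicates that are not mentioned are empty or false. We start from the following structures:
\begin{itemize}
\item $u(\bar x,\bar d)$, for $\bar x\in X^m$ and $\bar d\in D^m$, in which $p$ is true, the unary predicate $U$ is $\N\times\{\bar x\}$, and the $m$-ary predicate $H$ is $\{\bar d\}$;
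\item $v_0$, in which $(\ell,\bar x)<(\ell',\bar x')$ iff $\ell<\ell'$, and the $(m+1)$-ary predicate $E$ relates each $(\ell,\bar x)\in Y$ to $\bar x$;
\item $r$, in which all predicates are empty.
\end{itemize}
Let $G_X$ and $G_Y$ be the groups of permutations of $D$ that move only finitely many elements, all in $X$ or all in $Y$ respectively. Let $C$ consist of the images under $G_Y$ of $v_0$ and of the structures $u(\bar x,\bar d)$ with $\bar d\ne\bar x$. Fix a tuple $\bar a\in X^m$ of distinct elements, and put $S=\{u(\bar a,\bar d)\mid\bar d\in D^m\}$. The universe $W$ is the closure of $\{r\}\cup S\cup C$ under $G_X$, and it is countable. Put $R[r]=S$, and $R[w]=C$ for $w\ne r$.

\smallskip\noindent\emph{Invariance.} We claim that for all $\pi\in G_X$,
\begin{equation}\label{eq:inv}
s\models_g\phi\iff\pi s\models_{\pi\circ g}\phi.
\end{equation}
Let $\hat\pi$ act as $\pi$ on $X$, and send $(\ell,\bar x)\in Y$ to $(\ell,\pi\bar x)$. It fixes $v_0$, sends $u(\bar x,\bar d)$ to $u(\pi\bar x,\hat\pi\bar d)$, and normalizes $G_Y$. So for every $\tau\in G_Y$, the map $\tau\hat\pi$ is an automorphism of the generated submodel on $C$. We can choose $\tau$ so that $\tau\hat\pi$ agrees with $\pi$ on any given finite set. Therefore $C\models_g\psi$ iff $C\models_{\pi\circ g}\psi$, for all $\psi$ and $g$.

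Now \eqref{eq:inv} follows by induction on $\phi$. In the modal step we use the equivalence just proved at worlds other than $r$. At $r$ we use $\pi r=r$, $\pi S=S$ and the induction hypothesis.

\smallskip\noindent\emph{Rewiring.} Let $S'=S\setminus\{u(\bar a,\bar a)\}$. Since $S'\subseteq C$, replacing $R[r]$ by $S'$ gives a serial Euclidean frame. We show that $S\equiv_{A,k}S'$ for every $A$ that contains no entry of $\bar a$.

One direction is persistency. For the other, suppose $S\not\models_g\phi$, where the free variables of $\phi$ take at most $k$ values outside $A$. By coherence, some finite $t\subseteq S$ does not support $\phi$ under $g$. Some entry $a_i$ of $\bar a$ is not the value of a free variable. Let $\pi$ swap $a_i$ with another element of $X$ that is not such a value and occurs in no $H$-tuple of a world in $t$. Then $a_i$ occurs in no $H$-tuple of a world in $\pi t$, so $\pi t\subseteq S'$. By \eqref{eq:inv}, $\pi t\not\models_g\phi$. Hence $S'\not\models_g\phi$.

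To check an instance of a schema at all states under a given assignment, \eqref{eq:inv} allows us to assume that no side variable has an entry of $\bar a$ as its value. So by Lemma~\ref{lem:rewire}, the model $k$-mimics \cl{D5}.

\smallskip\noindent\emph{The sentence.} Call an $m$-tuple $\bar x$ \emph{special} for a pair $(u,v)$ if the set $\{y\mid U_u(y)\land E_v(y,\bar x)\}$ is non-empty and has no $<_v$-maximal element. Let $\theta$ be the pair condition saying that either no tuple is special or some special tuple is in $H_u$. Put
\[\chi=\forall\bar x\Diamond(p\land H\bar x)\ \land\ \Box\forall y{?}Uy\ \land\ \Box(\Diamond\neg p\land\Box\,\No(\theta)).\]

Consider $u=\tau u(\bar x,\bar d)$ and $v=\tau'v_0$ in $C$, where $\tau,\tau'\in G_Y$ and $\bar d\neq\bar x$. For $\bar x'\in X^m$, the set in the definition of special tuples is $\tau(\N\times\{\bar x\})\cap\tau'(\N\times\{\bar x'\})$, and for other tuples it is empty. This set lies in a $<_v$-chain of type $\omega$, and it is infinite iff $\bar x'=\bar x$. So $\bar x$ is the only special tuple. Since $\tau$ fixes $\bar x$, we have $\bar x\notin H_u=\{\tau\bar d\}$. Thus $C$ supports $\No(\theta)$, and $\chi$ is true at $r$.

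Suppose that $\chi$ is true at $w$ in a Euclidean model, and choose a $p$-world $u\in R[w]$. The state $R[u]$ includes $R[w]$, contains a $\neg p$-world $v$, and supports $\No(\theta)$. So some tuple $\bar d$ is special for $(u,v)$. By the first conjunct, there is a $p$-world $u'\in R[w]$ with $\bar d\in H_{u'}$. By the second, $U_{u'}=U_u$, so $\bar d$ is special for $(u',v)$. This pair lies in $R[u]$ and satisfies $\theta$, a contradiction.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:cube}
The logics of \cl{K}, \cl{D}, \cl{K45}, \cl{D45}, \cl{KB5} and \cl{S5} are finitely axiomatizable. For each of the classes \cl{T}, \cl{KB}, \cl{DB}, \cl{TB}, \cl{K4}, \cl{D4}, \cl{S4}, \cl{K5}, \cl{D5}, and for each $k$, no set of $k$-schemata axiomatizes the logic of the class.
\end{theorem}
\begin{proof}
The first claim is Proposition~\ref{prop:six}. For the second, use Proposition~\ref{prop:s4} for \cl{T}, \cl{K4}, \cl{D4} and \cl{S4}, Proposition~\ref{prop:tb} for \cl{KB}, \cl{DB} and \cl{TB}, and Proposition~\ref{prop:d5} for \cl{K5} and \cl{D5}. In each case we have a model $M$ that $k$-mimics a subclass of the given class, and a sentence $\chi$ such that $\neg\chi$ is valid on the class but not in $M$.

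A $k$-schema valid on the class is valid on the subclass, so its instances are valid in $M$. By Proposition~\ref{prop:sound}, everything derivable from such instances is valid in $M$. Hence $\neg\chi$ is not derivable.
\end{proof}

\noindent In particular, the familiar modal axioms are incomplete for all nine classes. The proof also covers every class between \cl{S4} and \cl{T}, between \cl{S4} and \cl{K4}, between \cl{TB} and \cl{KB}, or between \cl{D5} and \cl{K5}.

\subsection{Interpolation}

Interpolation fails for classical constant-domain modal logic by a theorem of Fine \cite{Fine}, and for \inqbq\ by \cite{CK}. Neither result settles the case of \iqml, where interpolants may contain questions but no inquisitive existential quantifiers. The following argument adapts Fine's use of finitary permutations.

\begin{proposition}\label{prop:interp}
There is an implication valid on all frames that has no interpolant, even over \cl{S5}. So Craig interpolation fails for all fifteen logics.
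\end{proposition}
\begin{proof}
Let $P,Q,F,G$ be unary, and let $\rho(F)=\forall x((Px\to\Box Fx)\land(\neg Px\to\Box\neg Fx))$. Put
\[\phi=\rho(F)\land\Diamond\forall x(Fx\leftrightarrow Qx),\qquad\psi=\rho(G)\to\Diamond\forall x(Gx\leftrightarrow Qx).\]
If $\phi$ is true at $w$, then $Q_v=P_w$ for some successor $v$, and so $\psi$ is true at $w$. Both sentences are declarative, so $\phi\to\psi$ is valid. Suppose it has an interpolant $\chi$ over \cl{S5} whose only predicates are $P$ and $Q$. By taking the universal closure, we may assume that $\chi$ is a sentence.

Partition a countable set $D$ into infinite sets $X_1,X_2,X_3$. View worlds as pairs of extensions for $P$ and $Q$, and put $w=(X_1,X_2)$ and $w'=(X_2,X_3)$. Let $W$ consist of the images of these two worlds under permutations of finite support, with the universal relation. The tuples satisfying a formula $\Box\eta(\bar x)$ are the same at all worlds. They form a set that is invariant under permutations of finite support, and hence under all permutations. Some permutation maps $w$ to $w'$, so by induction the same sentences are true at $w$ and at $w'$.

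Interpreting $F$ as $X_2$ at all worlds makes $\phi$ true at $w'$, so $\chi$ is true at $w'$. Interpreting $G$ as $X_1$ at all worlds makes $\psi$ false at $w$, so $\chi$ is false at $w$. This is a contradiction.
\end{proof}

\section{Future work}\label{sec:future}

The nine logics without finite axiomatizations are recursively enumerable, and it would be useful to have transparent infinite axiom systems for them, especially for \cl{T} and \cl{S4}. Our lower bounds concern schemata in the standard sense, with modus ponens, generalization and necessitation as the rules. They leave open what can be done with further rules, or with schemata whose variables stand for tuples of unbounded length.

A second problem is to extend the classification beyond the cube, for example to all classes defined by universal Horn conditions. In the six positive cases, successor sets can always be taken to be equal or disjoint. In the nine negative cases, the frame conditions can force distinct successor sets to overlap. We do not know how far this explains finite axiomatizability in general.

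Finally, we have not treated function symbols, whose non-rigid interpretation requires restrictions on universal instantiation. Nor have we considered frame conditions for the neighbourhood modality. Lemma~\ref{lem:real} does not depend on the choice of modality, so it should provide a starting point for the latter.

\end{document}
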